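\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\id}{{\mathbf 1}}
\newcommand{\av}[1]{\big\langle #1\big\rangle}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sgn}{sgn}

\title[The free energy of a shock front]{The free energy of a boundary
driven shock front}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{Viscous shock, Quasi-potential, Effective interface energy,
Variational convergence}

\subjclass[2020]{Primary 35L67, 49J45; Secondary 35B40, 60F10, 82C24}

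\begin{abstract}
We study the quasi-potential of a viscous conservation law in a long
channel, with boundary data that are joined by a standing wave. The
flux, the mobility and the longitudinal diffusivity are general and the
dimension is arbitrary, so that no explicit formula is available. We
prove that the low level sets of the quasi-potential agree
asymptotically with those of a local functional of the shock front: a
Dirichlet energy with an explicit stiffness, plus an exponential
repulsion from each wall. The result is uniform in the width of the
channel. It follows from a similar equivalence between the action
functional and the action of a reversible diffusion of the front. As a
corollary we obtain the development by $\Gamma$-convergence, previously
known for the exactly solvable one-dimensional Burgers case. For
channels of critical width the limit is an energy of sinh-Gordon type.
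\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}
\label{sec1}

Let $\Omega=(a,b)\times\bb T_R$ be a channel in dimension $d\ge 1$,
whose section $\bb T_R$ is the $(d-1)$-dimensional torus of side $R$.
For a density $u=u(t,x,y)\in[0,1]$ in contact with a reservoir at each
of the two walls, consider the viscous conservation law
\begin{equation}
\label{eq}
\begin{cases}
u_t+f(u)_x=\big(D(u)u_x\big)_x+\Delta_y u\;,\\
u(t,a,y)=u_-\;,\quad u(t,b,y)=u_+\;,
\end{cases}
\end{equation}
where $0<u_-<u_+<1$. We deal with the coexistence regime, in which
$f(u_-)=f(u_+)$ and the boundary values are joined on the whole line by
a standing wave $\bar u$. If the channel is long, every \emph{front}
\begin{equation*}
\bar u^{(z)}(x,y):=\bar u\big(x-z(y)\big)
\end{equation*}
with $z$ slowly varying and far from the walls is nearly stationary. We
ask how much it costs, in the sense of large deviations, to give the
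front a prescribed shape $z$.

The cost is defined as in the macroscopic fluctuation theory
\cite{mft}. Given a mobility $\sigma$, perturb the equation by a vector
field $E$,
\begin{equation}
\label{peq}
v_t+f(v)_x+2\dive\big(\sigma(v)E\big)=\big(D(v)v_x\big)_x+\Delta_y v\;,
\end{equation}
and keep the boundary conditions. The \emph{action} $I(v)$ is the least
value, per unit section, of $\iint\sigma(v)|E|^2$ over the fields that
produce $v$. The \emph{quasi-potential} $V(u)$ is the least action
needed to reach $u$ from the stationary solution \cite{FW}. For a lattice
gas of mesh $1/N$ whose hydrodynamic large deviations are governed by
$I$, the invariant measure is expected to give the weight
$\exp\{-N^dR^{d-1}V(u)\}$ to the profile $u$. Thus $V$ plays the role of
a free energy for a system that has no Gibbs description.

The functional $V$ is in general nonlocal, and then it has been computed
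only for a few exactly solvable one-dimensional models. The one relevant
here is the weakly asymmetric exclusion process, for which $d=1$, $D=1$
and $f(u)=\sigma(u)=u(1-u)$. In this case a variational formula involving
only functions of $x$ is derived in \cite{bd}, following \cite{ED}.
Starting from that formula, Bertini and Ponsiglione \cite{BP} showed that
on the interval $(-L,L)$, with $u_\pm=(1\pm\alpha)/2$, a shift of the
standing wave by $z$ costs
\begin{equation}
\label{cosh}
e^{-\alpha L}\,\frac{8\alpha}{1-\alpha^2}\,\big[\cosh(\alpha z)-1\big]
\end{equation}
in the sense of $\Gamma$-convergence. They also remarked that for a
general mobility a direct study of $V$ seemed out of reach. Later sharp
results on the coexistence regime, such as those of \cite{SY} for the
invariant measure of the asymmetric exclusion process, again concern
solvable one-dimensional models. For general coefficients there are
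expansions of $V$ for nearly equal boundary data \cite{BoDe}, and there
is the inviscid one-dimensional quasi-potential of \cite{Ba}, which does
not distinguish between the positions of a standing shock. In dimension
$d\ge2$ we know of no sharp result on the cost of a front, even for the
exclusion process.

In this paper we determine this cost in every dimension and with no
solvability assumption. Set $\beta:=u_+-u_-$, let
$\alpha_\pm:=|f'(u_\pm)|/D(u_\pm)$ be the decay rates of the standing
wave, and let
\begin{equation}
\label{Theta}
\Theta:=\frac{\alpha_-\,\sigma(u_-)+\alpha_+\,\sigma(u_+)}{2\beta^2}\;.
\end{equation}
The answer is the functional
\begin{equation}
\label{Wintro}
W(z)=\frac1\Theta\,\Big\langle\frac12|\nabla z|^2
+\frac A\beta\Big(\frac{e^{-\alpha_-(z-a)}}{\alpha_-}
+\frac{e^{-\alpha_+(b-z)}}{\alpha_+}\Big)\Big\rangle-\textrm{const}\;.
\end{equation}
Here $\langle\cdot\rangle$ is the average over $\bb T_R$, the number $A$
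is the amplitude of the tails of $\bar u$, and the constant is such that
$\min W=0$. Let $\ell$ be proportional to the length of the channel. Our
main result, Theorem~\ref{t:static}, says that for every
$\lambda\le\ell^{-50}$ each of the two sets
\begin{equation*}
\{u:\,V(u)<\lambda\}\;,\qquad\{\bar u^{(z)}:\,W(z)<\lambda\}
\end{equation*}
lies within a vanishing $L^1$ distance of the other, provided the level
of the latter is raised to $(1+o(1))\lambda$. The errors are uniform in
$\lambda$ and in $R$. This is deduced from a dynamical statement,
Theorem~\ref{t:dyn}: in the same sense, $I$ is equivalent to the
Freidlin--Wentzell action of the gradient flow of $\Theta W$ perturbed by
a space-time white noise.

Hence the front behaves as an equilibrium interface at temperature
$\Theta$, although the system carries a current and $V$ is nonlocal. Its
stiffness $1/\Theta$ is not an integral across the transition layer, as
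an equilibrium surface tension would be. It depends only on the
coefficients at the two boundary densities, because the cheapest way to
deform the front is to act near the walls.

The development by $\Gamma$-convergence \cite{AB} follows by choosing
$\lambda$, see Corollary~\ref{t:gamma}. For the exclusion process we
recover \eqref{cosh} when $d=1$. When $d\ge2$ and $R=e^{\alpha L/2}$, the
functional $e^{\alpha L}V$ converges to the sinh-Gordon energy
\begin{equation}
\label{sinhG}
\frac{4\alpha}{1-\alpha^2}\int_{\bb T_1}
\Big\{\frac12|\nabla z|^2+2\big[\cosh(\alpha z)-1\big]\Big\}\,dy\;.
\end{equation}

The separate terms of the effective dynamics have a long history. The
exponentially slow motion of a one-dimensional shock was computed by
asymptotic methods in \cite{LO,RW}; see \cite{GK,MS} for rigorous
results. The relaxation of a curved front according to a heat equation is
analyzed in \cite{GM}. For the exclusion process, $2\Theta$ is the
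variance of the shock found in \cite{FF}. The picture of a diffusing
shock underlies the domain wall theory of \cite{KSKS} and the study of
two-dimensional fronts in \cite{ACJL}. Formal computations of
quasi-potentials by projection on an interface coordinate are also
current in physics, see e.g.\ \cite{ZCCN}. The closest rigorous analogues
of \eqref{Wintro} are those of \cite{BBB1,BBB2} for the van der Waals
functional, which is local and explicit from the start.

The proof has three ingredients. First, every solution of \eqref{eq}
becomes, in a time polynomial in $\ell$, a front with sharp exponential
tails on every line $y=\textrm{const}$. Second, on such a time scale the
effect of the field $E$ is bounded by its cost times a polynomial in
$\ell$. Third, we measure the position of the front by a fixed
\emph{linear} functional of the density. Its weight is an approximate
null vector of the adjoint linearized operator, an idea that comes from
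the projection method of \cite{RW}. The position then solves an exact
equation, which can be compared with the effective one over arbitrarily
long times by monotonicity.

The uniformity in $\lambda$ also gives information in the sharp interface
setting, where the shift is comparable to the length of the channel and
the $\Gamma$-limits discussed in \cite{BP} take only the values $0$ and
$+\infty$. Corollary~\ref{t:sharp} gives the cost, with its prefactor,
of a shock at any position up to a logarithmic distance from the walls.
Our results have three limitations. They concern $I$ and $V$, and not the
joint limit $N,\ell\to\infty$ for a particle system. They do not describe
the levels of $V$ of order one; the exponent $50$ has not been optimized.
Finally, for $d\ge2$ the transversal diffusivity has to be constant.

\section{The variational formulation}
\label{sec2}

In this section we state the assumptions and define the functionals to be
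compared. The functions $f$, $D$, $\sigma$ are smooth on $[0,1]$, with
$D>0$, $\sigma\ge0$, and $\sigma_\pm:=\sigma(u_\pm)>0$. No relation among
them is required. After adding a constant to $f$, we assume that
\begin{equation}
\label{hyp}
f>0\ \textrm{ on }(u_-,u_+)\;,\qquad
f<0\ \textrm{ on }[0,1]\setminus[u_-,u_+]\;,\qquad f'(u_\pm)\ne0\;.
\end{equation}
This holds for every strictly concave flux with $f(u_-)=f(u_+)$, but
concavity is not needed.

The standing waves are the increasing solutions of
$D(\bar u)\bar u'=f(\bar u)$ which join $u_-$ to $u_+$. They are
translates of each other, and exactly one of them satisfies
\begin{equation}
\label{defA}
\lim_{x\to-\infty}e^{-\alpha_-x}f(\bar u(x))
=\lim_{x\to+\infty}e^{\alpha_+x}f(\bar u(x))=:A\in(0,+\infty)\;.
\end{equation}
From now on $\bar u$ is this solution. Up to a translation, every
interval has the form
\begin{equation*}
(a,b)=\big(-\ell/\alpha_-\,,\,\ell/\alpha_+\big)\;,
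\qquad\textrm{and we set}\qquad\epsilon:=e^{-\ell}\;.
\end{equation*}
The stationary solution $\bar u_\ell=\bar u_\ell(x)$ of \eqref{eq} solves
$D(u)u'=f(u)+\textrm{const}$, the positive constant being determined by
the boundary conditions.

The letters $C$ and $c$ denote positive constants, and $o(1)$ denotes a
quantity bounded by a function of $\ell$ that vanishes as
$\ell\to\infty$. These constants and functions depend only on
$f,D,\sigma,u_\pm$ and $d$. In particular they do not depend on $R>0$. We
always assume that $\ell$ is large enough. When $d=1$ the section is a
point and the terms involving $y$ are absent.

Density profiles on $\Omega$ are extended by $u_-$ for $x<a$ and by $u_+$
for $x>b$. We use the norms
$\|g\|_p:=\av{\int_{\bb R}|g|^p\,dx}^{1/p}$. Since $\bar u$ is monotone,
\begin{equation}
\label{iso}
\big\|\bar u^{(z)}-\bar u^{(z')}\big\|_1=\beta\,\av{|z-z'|}\;,
\qquad z,z'\in L^1(\bb T_R)\;.
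\end{equation}

A \emph{path} is a function
$v\in C((-\infty,0];L^2(\Omega))\cap L^2_{\rm loc}((-\infty,0];H^1(\Omega))$
with values in $[0,1]$, with traces $u_\pm$ on the walls, and such that
$v(t)\to\bar u_\ell$ in $L^2(\Omega)$ as $t\to-\infty$. A \emph{control}
for $v$ is a measurable field
$E=(E^\parallel,E^\perp)\in\bb R\times\bb R^{d-1}$ whose \emph{cost}
\begin{equation*}
\int_{-\infty}^0\Big\langle\int_a^b\sigma(v)\,|E|^2\,dx\Big\rangle\,dt
\end{equation*}
is finite and for which \eqref{peq} holds in the sense of distributions.
The action $I(v)$ is the infimum of the cost over the controls for $v$,
and
\begin{equation*}
V(u):=\inf\big\{I(v)\,:\,v\textrm{ is a path},\ v(0)=u\big\}\;.
\end{equation*}

We use the following classical facts on uniformly parabolic quasilinear
equations \cite{LSU}. For each measurable initial datum with values in
$[0,1]$, problem \eqref{eq} has a unique weak solution, and the
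comparison principle holds. For $t\ge1$ this solution is smooth up to the
walls, and each of its derivatives is bounded by a constant independent
of the datum, of $\ell$ and of $R$. The last statement follows from the
local estimates applied to the periodic extension in $y$.

\medskip
We now turn to the effective functionals. Let
\begin{equation*}
P(z):=\frac A\beta\Big[\frac{e^{-\alpha_-z}-1}{\alpha_-}
+\frac{e^{\alpha_+z}-1}{\alpha_+}\Big]\;,
\end{equation*}
so that $P(0)=P'(0)=0$ and $P''\ge c$. With $\Theta$ as in \eqref{Theta},
the functional \eqref{Wintro} is
\begin{equation*}
W(z):=\frac1\Theta\,\Big\langle\frac12|\nabla z|^2+\epsilon P(z)\Big\rangle
\in[0,+\infty]\;,\qquad z\in H^1(\bb T_R)\;.
\end{equation*}
Let $\mc Z$ be the set of smooth functions on $(-\infty,0]\times\bb T_R$
that vanish for all sufficiently negative times. For $z\in\mc Z$ set
\begin{equation}
\label{defAct}
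\mc A(z):=\frac1{4\Theta}\int_{-\infty}^0
\av{\big(z_t-\Delta z+\epsilon P'(z)\big)^2}\,dt\;.
\end{equation}
As usual for gradient systems, $W$ is the quasi-potential of $\mc A$.

\begin{proposition}
\label{t:eff}
For each smooth function $z_0$ on $\bb T_R$,
\begin{equation*}
W(z_0)=\inf\big\{\mc A(z)\,:\,z\in\mc Z\,,\ z(0)=z_0\big\}\;.
\end{equation*}
\end{proposition}

\begin{proof}
Expanding the square in \eqref{defAct} we get
\begin{equation}
\label{square}
\mc A(z)=W(z(0))+\frac1{4\Theta}\int_{-\infty}^0
\av{\big(z_t+\Delta z-\epsilon P'(z)\big)^2}\,dt\;,
\end{equation}
which gives one inequality. Let $\hat z$ solve
$\hat z_t=\Delta\hat z-\epsilon P'(\hat z)$ with $\hat z(0)=z_0$. By the
maximum principle $\hat z$ exists for all positive times and decays
exponentially, and by parabolic regularity so do its derivatives.
Multiply $\hat z(-t)$ by a smooth cutoff that passes from $0$ to $1$ in
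$[-S,-S+1]$. For the resulting element of $\mc Z$ the last integral in
\eqref{square} vanishes as $S\to\infty$.
\end{proof}

\section{Relaxation to a front}
\label{sec3}

This section contains the two estimates that replace the explicit formula
for $V$. Both refer to the time
\begin{equation*}
\tau:=\ell^{22}\;.
\end{equation*}
A function $U:[a,b]\to[0,1]$ with $U(a)=u_-$ and $U(b)=u_+$ is called a
\emph{layer centered at} $z\in\bb R$ if for all $x\in[a,b]$
\begin{gather}
\label{lay1}
|U(x)-\bar u(x-z)|\le\ell^{-2}\;,\\
\label{lay2}
|U(x)-u_-|\le C_0\,e^{\frac34\alpha_-(x-z)}+\epsilon\;,\qquad
|U(x)-u_+|\le C_0\,e^{-\frac34\alpha_+(x-z)}+\epsilon\;.
\end{gather}
The constant $C_0$ is fixed by the next proposition. Evaluating
\eqref{lay1} at the endpoints, we see that the center of a layer is far
from the walls:
\begin{equation}
\label{far}
e^{-\alpha_-(z-a)}+e^{-\alpha_+(b-z)}\le C\ell^{-2}\;.
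\end{equation}

\begin{proposition}
\label{t:relax}
There is a constant $C_0$ with the following property. If $u$ solves
\eqref{eq} with an arbitrary initial datum with values in $[0,1]$, then
$u(\tau,\cdot,y_0)$ is a layer for every $y_0\in\bb T_R$.
\end{proposition}

For a smooth function $g$ on $[0,1]$ we write
$g[r,r']:=\int_0^1g'(sr+(1-s)r')\,ds$ for its divided difference.

\begin{proof}
The change of variables $(x,u)\mapsto(-x,1-u)$ exchanges the walls and
preserves the assumptions. We therefore prove only one bound of each
symmetric pair. Functions of $y$ are regarded as periodic functions on
$\bb R^{d-1}$.

\smallskip
\noindent\emph{Step 1. The range of $u$.}
By \eqref{hyp} there is $c_1>0$ such that $f(r)\le-2c_1(r-u_+)$ on
$[u_+,1]$. Let $\Phi$ be the continuous function which equals $1$ on
$(-\infty,0]$ and solves $D(\Phi)\Phi'=f(\Phi)+c_1(\Phi-u_+)$ on
$(0,+\infty)$. It decreases to $u_+$ exponentially fast. The function
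$\Phi(x-b+c_1t)$ is a travelling wave truncated at the level $1$, hence a
supersolution. It dominates $u$ at $t=0$ and on the walls. Therefore
\begin{equation}
\label{range}
u_--\epsilon\le u\le u_++\epsilon\qquad\textrm{for }t\ge C\ell\;.
\end{equation}

\smallskip
\noindent\emph{Step 2. The current through the walls.}
Set $\theta:=\ell^{-20}$, and let now $\Phi$ solve
\begin{equation*}
D(\Phi)\Phi'=f(\Phi)+\theta(2-\Phi)\quad\textrm{on }[0,+\infty)\;,
\qquad\Phi(0)=u_-\;.
\end{equation*}
This function is increasing and stays below $1$. As long as
$\Phi\le u_++\epsilon$, the right hand side is at least
$\theta/2+c\,\mathrm{dist}(\Phi,\{u_-,u_+\})$. Hence
$\Phi(s_0)=u_++\epsilon$ for some $s_0\le C\log\ell\le b-a$.

Take $t_0\ge C\ell$. For $t_0\le t\le t_0+s_0/\theta$ the travelling wave
$\Phi(x-a+s_0-\theta(t-t_0))$ solves the equation in \eqref{eq}. It
dominates $u$ on the walls and, by \eqref{range}, at $t=t_0$. Thus at
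time $t_0+s_0/\theta$ we have $u\le\Phi(x-a)$, with equality at $x=a$,
and so $D(u)u_x\le2\theta$ at $x=a$. On the other hand \eqref{range} and
$|u_{xx}|\le C$ give $u_x\ge-C\sqrt\epsilon$ at $x=a$. We conclude that
\begin{equation}
\label{wall}
|D(u)u_x|\le2\theta\qquad\textrm{on both walls, for }t\ge\ell^{21}\;.
\end{equation}

\smallskip
\noindent\emph{Step 3. Proof of \eqref{lay1}.}
Let $t_1:=\tau-2/\theta$ and $t_2:=\tau-1/\theta$. For $t\in[t_1,\tau]$
set
\begin{equation*}
h(t,x,y):=h^-(t,y)+\int_a^xu(t,x',y)\,dx'\;,\qquad h^+(t,y):=h(t,b,y)\;,
\end{equation*}
where $h^-_t=\Delta_yh^-+D(u_-)u_x(t,a,y)$ and $h^-(t_1,\cdot)=0$. Then
$|h|\le C\ell$ and, as $f(u_-)=0$,
\begin{equation}
\label{HJ}
h_t=D(h_x)h_{xx}+\Delta_yh-f(h_x)\;.
\end{equation}
By \eqref{wall} and $f(u_+)=0$, both $h^-$ and $h^+$ solve a heat
equation in $y$ with a source bounded by $2\theta$. Duhamel's formula
starting from $t_1$ gives
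$|\nabla h^\pm|\le C\ell\sqrt\theta=C\ell^{-9}$ on $[t_2,\tau]$. Using it
again between $t$ and $\tau$, we get for $t\in[t_2,\tau]$
\begin{equation}
\label{bdry}
|h^\pm(t,y)-h^\pm(\tau,y_0)|\le C\ell^{-9}q(t,y)\;,\qquad
q(t,y):=1+|y-y_0|^2+\tau-t\;.
\end{equation}

By \eqref{range}, the boundary conditions and $|u_x|\le C$, the mean of
$u(\tau,\cdot,y_0)$ on $(a,b)$ lies strictly between $u_-$ and $u_+$.
Hence there is $z\in\bb R$ such that $\bar u(\cdot-z)$ has the same mean.
The function $H(x):=h^-(\tau,y_0)+\int_a^x\bar u(x'-z)\,dx'$ is a
stationary solution of \eqref{HJ} and takes the values $h^\pm(\tau,y_0)$
at the endpoints. The difference $\phi:=h-H$ solves $\mc L\phi=0$, where
\begin{equation*}
\mc L:=\partial_t-D(u)\partial_x^2-\Delta_y+k\,\partial_x\;,\qquad
k:=f[u,H']-D[u,H']\,H''\;.
\end{equation*}
By \eqref{hyp}, $f[r,u_-]\ge0\ge f[r,u_+]$ for $r\in[u_-,u_+]$. In view
of \eqref{range} and of the exponential decay of the tails of $\bar u$,
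this implies
\begin{equation}
\label{drift}
k\,\sgn(x-z)\le D(u)\,g(|x-z|)\;,\qquad g(r):=Ce^{-cr}+C\epsilon\;.
\end{equation}

Let $z'$ be the point of $[a,b]$ closest to $z$. Then \eqref{drift} holds
on $(a,b)$ also with $z'$ in place of $z$. Define
\begin{equation*}
\chi(x):=1+\frac1{\min D}\int_{|x-z'|}^{b-a}\int_0^r
\exp\Big\{\int_s^rg\Big\}\,ds\,dr\;.
\end{equation*}
We have $-\chi''=1/\min D+g(|x-z'|)\,|\chi'|$ and
$\chi'=-|\chi'|\sgn(x-z')$, so that $\mc L\chi\ge1$. Since
$\int_0^{b-a}g\le C$, we also have $1\le\chi\le C_1\ell^2$. Finally,
$\mc Lq\ge-2d$. Both terms on the right hand side below are thus
supersolutions, and \eqref{bdry} and the maximum principle yield
\begin{equation*}
|\phi|\le C\ell^{-9}(q+2d\chi)+C\ell\,\chi\,e^{-(t-t_2)/(C_1\ell^2)}\;,
\qquad t\in[t_2,\tau]\;.
\end{equation*}
In particular $|\phi|\le C\ell^{-5}$ on
\begin{equation*}
\mc Q:=[\tau-\ell^2,\tau]\times[a,b]\times
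\big(y_0+[-\ell^2,\ell^2]^{d-1}\big)\;.
\end{equation*}
Since $\phi_{xx}$ and $\phi_{xxx}$ are bounded, by interpolation
\begin{equation}
\label{close}
|u-\bar u(x-z)|\le\ell^{-2}\;,\qquad|u_x-\bar u'(x-z)|\le\ell^{-1}
\qquad\textrm{on }\mc Q\;.
\end{equation}

\smallskip
\noindent\emph{Step 4. Proof of \eqref{lay2}.}
The function $w:=u-u_-$ vanishes at $x=a$, is bounded by $1$, and solves
\begin{equation}
\label{taileq}
w_t-D(u)w_{xx}-\Delta_yw+\big[f'(u)-D'(u)u_x\big]w_x=0\;.
\end{equation}
By \eqref{close} there is a constant $r_0$ such that the bracket is at
least $\frac78\alpha_-D(u)$ on $\mc Q\cap\{x\le z-r_0\}$. Let
$\gamma:=\frac34\alpha_-$, and let $\nu>0$ be given by
$\nu^2=\gamma(\frac78\alpha_--\gamma)\min D$. Then
\begin{equation*}
e^{\gamma(x-z+r_0)}+e^{\gamma(x-a)}\Big[e^{-\nu^2(t-\tau+\ell^2)}
+2e^{-\nu\ell^2}\sum_{i=1}^{d-1}\cosh\big(\nu(y-y_0)_i\big)\Big]
\end{equation*}
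is a supersolution of the linear equation \eqref{taileq} on that set, and
it dominates $|w|$ on the parabolic boundary. At $t=\tau$, $y=y_0$ its
second term is at most $Ce^{C\ell-c\ell^2}\le\epsilon$. This proves the
first bound in \eqref{lay2} for $x\le z-r_0$, with any
$C_0\ge e^{\gamma r_0}$. For $x>z-r_0$ that bound is trivial.
\end{proof}

We next bound the effect of the field. Gronwall's inequality alone would
give a factor $e^{C\tau}$. The conservative form of the equation reduces
it to a polynomial.

\begin{proposition}
\label{t:stab}
Let $v$ be a path with control $E$. For $t\le0$ let $\tilde v(t)$ be the
solution of \eqref{eq} at time $\tau$ with initial datum $v(t-\tau)$.
Then
\begin{equation*}
\|v(t)-\tilde v(t)\|_2^2\le C\ell\tau\int_{t-\tau}^t
\Big\langle\int_a^b\sigma(v)|E|^2\,dx\Big\rangle\,ds\;.
\end{equation*}
\end{proposition}

\begin{proof}
Shift the time interval to $[0,\tau]$ and let $u$ solve \eqref{eq} with
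$u(0)=v(0)$. Set $w:=v-u$, $F:=2\sigma(v)E$ and
$K:=\int_0^\tau\|F\|_2^2\,ds$. As $\sigma$ is bounded, it is enough to
show that $\|w(\tau)\|_2^2\le C\ell\tau K$.

We first cross the initial interval, on which $u$ need not be regular.
Let $\Pi$ be a primitive of $D$. The function $w$ vanishes at time $0$
and on the walls, and
\begin{equation*}
w_t+\big(f[v,u]\,w\big)_x=\big(\Pi[v,u]\,w\big)_{xx}+\Delta_yw-\dive F\;.
\end{equation*}
Test this equation with $p:=(1-\partial_x^2)^{-1}w$, where
$\partial_x^2$ carries Dirichlet conditions, and set
$n:=\av{\int wp\,dx}=\|p\|_2^2+\|p_x\|_2^2$. We have $p_{xx}=p-w$ and
$\Pi[v,u]\ge\min D$, while the term $\Delta_yw$ contributes at most
$-\|\nabla_yp\|_2^2$. Hence
\begin{equation*}
n'+c\|w\|_2^2\le Cn+C\|F\|_2^2\;.
\end{equation*}
It follows that $\int_0^2\|w\|_2^2\,ds\le CK$, so that
$\|w(t_1)\|_2^2\le CK$ for some $t_1\in[1,2]$.

On $[t_1,\tau]$ we write the equation as $\mc Mw=-\dive F$, where
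\begin{equation*}
\mc Mw:=w_t+(kw)_x-\big(D(v)w_x\big)_x-\Delta_yw\;,\qquad
k:=f[v,u]-D[v,u]\,u_x\;.
\end{equation*}
Here $|k|\le C$. Let $T(t,s)$ be the evolution operators of $\mc M$ with
Dirichlet conditions. We claim that
\begin{equation}
\label{semi}
\|T(t,s)g_0\|_2^2\le C\ell\,\|g_0\|_2^2\;,\qquad t_1\le s\le t\le\tau\;.
\end{equation}
Indeed, let $g(t):=T(t,s)g_0$. By Kato's inequality,
$m:=\int_a^b|g|\,dx$ satisfies $m_t\le\Delta_ym$. Therefore
$\langle m(t)^2\rangle\le\langle m(s)^2\rangle\le C\ell\|g_0\|_2^2$.
Combine the energy inequality
$\frac d{dt}\|g\|_2^2+c\|g_x\|_2^2\le C\|g\|_2^2$ with the
one-dimensional Nash inequality
$\int g^2\,dx\le r\int g_x^2\,dx+C_r\,m^2$, for a small constant $r$. We
get
\begin{equation*}
\frac d{dt}\|g\|_2^2+\|g\|_2^2\le C\langle m^2\rangle
\le C\ell\,\|g_0\|_2^2\;,
\end{equation*}
which implies \eqref{semi}.

Let now $w_1$ solve $\mc Mw_1+Mw_1=-\dive F$ with Dirichlet conditions
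and $w_1(t_1)=w(t_1)$. If the constant $M$ is large enough, the energy
inequality gives
$\|w_1(\tau)\|_2^2+\int_{t_1}^\tau\|w_1\|_2^2\,ds\le CK$. Since
\begin{equation*}
w(\tau)=w_1(\tau)+M\int_{t_1}^\tau T(\tau,s)w_1(s)\,ds\;,
\end{equation*}
the statement follows from \eqref{semi} and the Cauchy--Schwarz
inequality.
\end{proof}

\section{Variational convergence of the action}
\label{sec4}

In this section we show that the paths of small action are those of a
moving front, and that their action is given by $\mc A$.

\begin{theorem}
\label{t:dyn}
Assume \eqref{hyp}. There are numbers $\delta_\ell\to0$ such that the
following holds for all large $\ell$, all $R>0$, and all
$\lambda\in(0,\ell^{-50}]$.
\begin{itemize}
\item[(i)] For each path $v$ with $I(v)<\lambda$ there is $z\in\mc Z$
with $\mc A(z)<(1+\delta_\ell)\lambda$ and
\begin{equation}
\label{shadow}
\sup_{t\le0}\big\|v(t)-\bar u^{(z(t))}\big\|_1\le\delta_\ell\;.
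\end{equation}
\item[(ii)] For each $z\in\mc Z$ with $\mc A(z)<\lambda$ there is a path
$v$ with $I(v)<(1+\delta_\ell)\lambda$ which satisfies \eqref{shadow}.
\end{itemize}
\end{theorem}

We begin by defining the position of the front. Let
\begin{equation*}
\psi(x):=1-c_-e^{-\alpha_-(x-a)}-c_+e^{-\alpha_+(b-x)}\;,\qquad x\in[a,b]\;,
\end{equation*}
where $c_\pm=1+o(1)$ are chosen so that $\psi(a)=\psi(b)=0$. By
concavity $0\le\psi\le1$. Moreover $\psi'=\omega_--\omega_+$, where
\begin{equation}
\label{omega}
\omega_\pm(x):=c_\pm\,\alpha_\pm\,\epsilon\,e^{\pm\alpha_\pm x}\;,\qquad
\int_a^b\omega_\pm^2\,dx=\frac{\alpha_\pm}2+o(1)\;.
\end{equation}
The functions $\omega_\pm$ are bounded on $[a,b]$ and have bounded
integrals. With $\Pi'=D$, set
\begin{equation*}
Q_\pm(r):=f(r)\pm\alpha_\pm\big[\Pi(r)-\Pi(u_\pm)\big]\;.
\end{equation*}
By the definition of $\alpha_\pm$, the function $Q_\pm$ vanishes to
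second order at $u_\pm$.

For a measurable $U:[a,b]\to[0,1]$ define
\begin{align*}
Z(U)&:=\frac1\beta\int_a^b\psi\,(\bar u-U)\,dx\;,\\
B(U)&:=\frac1\beta\int_a^b\big[\omega_-Q_-(U)-\omega_+Q_+(U)\big]\,dx
+\frac{\Pi(u_+)-\Pi(u_-)}\beta\,\big[\omega_+(a)-\omega_-(b)\big]\;.
\end{align*}
Note that $|Z(U)|\le C\ell$ and $|B(U)|\le C$. If $U\in H^1(a,b)$ has
boundary values $u_\pm$, an integration by parts gives
\begin{equation}
\label{Bcur}
B(U)=\frac1\beta\int_a^b\psi'\,\big[f(U)-D(U)U'\big]\,dx\;.
\end{equation}
The first lemma evaluates these quantities near a layer.

\begin{lemma}
\label{t:slice}
There is $\eta=\eta_\ell\ge\ell^{-1/2}$, vanishing as $\ell\to\infty$,
with the following property. Let $\tilde U$ be a layer and let
$U:[a,b]\to[0,1]$ satisfy $\rho:=\|U-\tilde U\|_{L^2(a,b)}\le1/\ell$.
Then, with $Z=Z(U)$,
\begin{gather}
\label{s1}
\|U-\bar u(\cdot-Z)\|_{L^1(\bb R)}\le\eta\;,\\
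\label{s2}
\epsilon P'(Z-\eta)-C\ell\rho^2\le B(U)\le\epsilon P'(Z+\eta)+C\ell\rho^2\;,\\
\label{s3}
\int_a^b\sigma(U)\,(\psi')^2\,dx\le(1+\eta)\,\beta^2\Theta\;.
\end{gather}
\end{lemma}

\begin{proof}
Let $z$ be the center of $\tilde U$. By \eqref{lay1} and \eqref{far},
$\|U-\bar u(\cdot-z)\|_{L^1(\bb R)}\le C\ell^{-1/2}$. Extending $\psi$ by
zero, we have
\begin{equation*}
Z(\bar u(\cdot-z))-z=-\frac1\beta\int_0^z\int_{\bb R}
\big(1-\psi(x)\big)\,\bar u'(x-r)\,dx\,dr\;.
\end{equation*}
The inner integral lies between $0$ and $C(e^{-c(r-a)}+e^{-c(b-r)})$, so
the right hand side is $o(1)$ by \eqref{far}. Hence $Z(U)=z+o(1)$, and
\eqref{s1} follows.

To prove \eqref{s2}, write
\begin{equation*}
\int_a^b\omega_-Q_-(\tilde U)\,dx=c_-\,\epsilon\,e^{-\alpha_-z}
\int_{a-z}^{b-z}\alpha_-e^{-\alpha_-s}\,Q_-\big(\tilde U(z+s)\big)\,ds\;.
\end{equation*}
We have $|Q_-(\tilde U)|\le C|\tilde U-u_-|^2$ and, by \eqref{lay2},
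\begin{equation}
\label{dom}
e^{-\alpha_-s}\,|\tilde U(z+s)-u_-|^2
\le Ce^{-\alpha_-|s|/2}+C\epsilon^2e^{-\alpha_-s}\;.
\end{equation}
Moreover $e^{-\alpha_-s}Q_-(\bar u(s))$ is the derivative of
$e^{-\alpha_-s}[\Pi(\bar u(s))-\Pi(u_-)]$. By \eqref{defA} we thus have
$\int_{\bb R}\alpha_-e^{-\alpha_-s}Q_-(\bar u(s))\,ds=-A$. Use
\eqref{lay1} and \eqref{far} for $s$ in a large fixed interval, and
\eqref{dom} outside it. We obtain
\begin{equation}
\label{tailint}
\begin{split}
&\int_a^b\omega_-Q_-(\tilde U)\,dx
=-\epsilon\,e^{-\alpha_-z}\big(A+o(1)\big)+O(\epsilon^2)\;,\\
&\int_a^b\omega_-|\tilde U-u_-|^2\,dx
\le C\epsilon\,e^{-\alpha_-z}+C\epsilon^2\;.
\end{split}
\end{equation}
Since $Q_-'(u_-)=0$, Young's inequality gives
\begin{equation*}
|Q_-(U)-Q_-(\tilde U)|\le\ell^{-1}|\tilde U-u_-|^2+C\ell\,|U-\tilde U|^2\;.
\end{equation*}
The same estimates hold at the other wall, and
$\omega_+(a)+\omega_-(b)=o(1)\,\epsilon$. As $P''(z)$ is comparable to
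$e^{-\alpha_-z}+e^{\alpha_+z}\ge1$, we conclude that
\begin{equation*}
|B(U)-\epsilon P'(z)|\le o(1)\,\epsilon P''(z)+C\ell\rho^2\;.
\end{equation*}
Now $Z=z+o(1)$, and $P''(r)\ge cP''(z)$ for $|r-z|\le1$. Hence \eqref{s2}
holds if $\eta$ vanishes slowly enough.

Finally, by \eqref{tailint}, its analogue at the other wall, and
\eqref{far}, we have $\int_a^b\omega_\pm^2|U-u_\pm|\,dx=o(1)$. Since
$(\psi')^2\le\omega_-^2+\omega_+^2$, the bound \eqref{s3} follows from
\eqref{omega} and \eqref{Theta}.
\end{proof}

The stationary solution is a layer by Proposition~\ref{t:relax}, and
$B(\bar u_\ell)=0$ by \eqref{Bcur}. Thus \eqref{s2} with $\rho=0$ gives
$|Z(\bar u_\ell)|\le\eta$, and by \eqref{s1}
\begin{equation}
\label{stat}
\|\bar u_\ell-\bar u\|_1\le C\eta\;.
\end{equation}

Let now $v$ be a path with a control $E$ of cost at most $2\ell^{-50}$,
and set $\zeta(t,y):=Z(v(t,\cdot,y))$. Multiply \eqref{peq} by $\psi$,
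integrate in $x$, and use \eqref{Bcur}. We obtain the exact equation
\begin{equation}
\label{zeta}
\zeta_t=\Delta\zeta-B(v)+\xi+\dive G\;,
\end{equation}
in which $B(v)$ stands for $B(v(t,\cdot,y))$ and
\begin{equation*}
\xi:=-\frac2\beta\int_a^b\psi'\,\sigma(v)E^\parallel\,dx\;,\qquad
G:=\frac2\beta\int_a^b\psi\,\sigma(v)E^\perp\,dx\;.
\end{equation*}
By the Cauchy--Schwarz inequality,
\begin{equation}
\label{xiG}
\int_{-\infty}^0\langle\xi^2\rangle\,dt\le C\ell^{-50}\;,\qquad
\int_{-\infty}^0\langle|G|^2\rangle\,dt\le C\ell^{-49}\;.
\end{equation}

Let $\tilde v$ be as in Proposition~\ref{t:stab}, and set
\begin{equation*}
\rho(t,y):=\|v(t,\cdot,y)-\tilde v(t,\cdot,y)\|_{L^2(a,b)}\;,\qquad
\mc B:=\{(t,y)\,:\,\rho(t,y)>1/\ell\}\;.
\end{equation*}
Each function $\tilde v(t,\cdot,y)$ is a layer, so Lemma~\ref{t:slice}
applies to $v(t,\cdot,y)$ whenever $(t,y)\notin\mc B$. By
Proposition~\ref{t:stab}, $\langle\rho^2\rangle\le C\ell\tau\ell^{-50}$
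at each time, and the time integral of $\langle\rho^2\rangle$ is at most
$C\ell\tau^2\ell^{-50}$. Since $\id_{\mc B}\le\ell^2\rho^2$, we get
\begin{equation}
\label{bad}
\int_{-\infty}^0\langle\rho^2\rangle\,dt\le C\ell^{-5}\;,\qquad
\int_{-\infty}^0\langle\id_{\mc B}\rangle\,dt\le C\ell^{-3}\;,\qquad
\sup_{t\le0}\,\langle\id_{\mc B}\rangle\le C\ell^{-25}\;.
\end{equation}

The second lemma compares \eqref{zeta} with the effective equation. In
\eqref{s2} the error in the drift has been written as a small shift of
the argument of a monotone function. For this reason it does not
accumulate in time.

\begin{lemma}
\label{t:track}
Let $v$, $E$, $\xi$ be as above. Let $z\in\mc Z$ satisfy
$\mc A(z)\le2\ell^{-50}$, and set $\xi^*:=z_t-\Delta z+\epsilon P'(z)$.
Suppose there is $S>0$ such that $z(t)=0$ and
$\|v(t)-\bar u_\ell\|_1\le\eta$ for $t\le-S$, and
\begin{equation}
\label{match}
\int_{-S}^0\av{|\xi-\xi^*|}\,dt\le\eta\;.
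\end{equation}
Then $\|v(t)-\bar u^{(z(t))}\|_1\le C\eta$ for all $t\le0$.
\end{lemma}

\begin{proof}
For $t\le-S$ the statement follows from \eqref{stat}. In particular
$\langle|\zeta(-S)|\rangle\le C\eta$.

Choose an even convex function $\Psi\in C^2(\bb R)$ that vanishes on
$[-\eta,\eta]$ and satisfies $|\Psi'|\le1$, $\Psi''\le2/\eta$ and
$\Psi(r)\ge|r|-2\eta$. On bounded time intervals $\zeta$ is in
$L^2(H^1)$ and $\zeta_t$ is in $L^2(H^{-1})$. We can therefore test the
equation for $\zeta-z$ with $\Psi'(\zeta-z)$, and we get
\begin{equation}
\label{test}
\frac d{dt}\av{\Psi(\zeta-z)}
\le\av{\Psi'(\zeta-z)\big[\epsilon P'(z)-B(v)\big]}
+\av{|\xi-\xi^*|}+\frac1{2\eta}\av{|G|^2}\;.
\end{equation}

Consider the first integrand on the right hand side. It vanishes if
$|\zeta-z|\le\eta$. If $(t,y)\notin\mc B$ and $\zeta-z>\eta$, then
\eqref{s2} and the monotonicity of $P'$ give
$B(v)\ge\epsilon P'(z)-C\ell\rho^2$. The case $\zeta-z<-\eta$ is
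symmetric. Thus outside $\mc B$ the integrand is at most $C\ell\rho^2$.
On $\mc B$ it is at most $C+\epsilon^2P'(z)^2$. Multiplying the equation
for $z$ by $\epsilon P'(z)$, and using $P\ge0$ and $P''\ge0$, we find
\begin{equation*}
\int_{-S}^0\av{\epsilon^2P'(z)^2}\,dt\le\int_{-S}^0\av{(\xi^*)^2}\,dt
\le C\ell^{-50}\;.
\end{equation*}

We now integrate \eqref{test} from $-S$ to $t$. By \eqref{xiG},
\eqref{bad}, \eqref{match} and $\eta\ge\ell^{-1/2}$, we obtain
$\av{|\zeta(t)-z(t)|}\le C\eta$. Moreover, by \eqref{s1}, the bound
$|\zeta|\le C\ell$, and \eqref{bad},
\begin{equation*}
\big\|v(t)-\bar u^{(\zeta(t))}\big\|_1
\le\eta+C\ell\,\langle\id_{\mc B}\rangle\le2\eta\;.
\end{equation*}
The lemma follows from \eqref{iso}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dyn}]
In both parts we verify the assumptions of Lemma~\ref{t:track}.

\smallskip
\noindent\emph{Proof of \emph{(i)}.}
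Let $E$ be a control for $v$ of cost less than $\lambda$. Choose $S$ such
that $\|v(t)-\bar u_\ell\|_1\le\eta$ for $t\le-S$. By the Cauchy--Schwarz
inequality and \eqref{s3}, outside $\mc B$ we have
\begin{equation*}
\xi^2\le4(1+\eta)\,\Theta\int_a^b\sigma(v)|E|^2\,dx\;.
\end{equation*}
Since $|\xi|\id_{\mc B}\le\xi^2+\id_{\mc B}$, the bounds \eqref{xiG} and
\eqref{bad} give $\int\langle|\xi|\id_{\mc B}\rangle\,dt\le C\ell^{-3}$.
Approximate $\xi\,(1-\id_{\mc B})$ in $L^2((-S,0)\times\bb T_R)$ by a
smooth function $\xi^*$ with compact support. If the approximation is
close enough, then \eqref{match} holds and
\begin{equation*}
\frac1{4\Theta}\int_{-S}^0\av{(\xi^*)^2}\,dt<(1+\eta)\lambda\;.
\end{equation*}
Let $z$ solve $z_t=\Delta z-\epsilon P'(z)+\xi^*$, with $z=0$ for
$t\le-S$. By the maximum principle $z$ is bounded, hence smooth, up to
time $0$. Thus $z\in\mc Z$ and $\mc A(z)<(1+\eta)\lambda$, and
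Lemma~\ref{t:track} gives \eqref{shadow}.

\smallskip
\noindent\emph{Proof of \emph{(ii)}.}
Let $\xi^*:=z_t-\Delta z+\epsilon P'(z)$, and choose $S$ such that $z=0$
for $t\le-S$. We use a field that acts only near the walls. Set
$s_\ell:=\log\ell/\max\{\alpha_-,\alpha_+\}$. By \eqref{lay1} and
\eqref{far}, every layer $\tilde U$ satisfies
\begin{equation}
\label{nearwall}
|\tilde U-u_-|\le C/\ell\ \textrm{ on }[a,a+s_\ell]\;,\qquad
|\tilde U-u_+|\le C/\ell\ \textrm{ on }[b-s_\ell,b]\;.
\end{equation}

Choose smooth functions $\phi_\pm$ on $[a,b]$ with
$0\le\phi_\pm\le\omega_\pm$. We require that $\phi_\pm=\omega_\pm$ within
distance $s_\ell-1$ from the corresponding wall, and $\phi_\pm=0$ beyond
distance $s_\ell$. Then
\begin{equation*}
\Lambda:=\int_a^b\psi'\,(\sigma_-\phi_--\sigma_+\phi_+)\,dx
=\beta^2\Theta+o(1)\;.
\end{equation*}
Choose also smooth functions $g_\pm:[0,1]\to[0,1]$ such that $g_\pm(r)=1$
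if $|r-u_\pm|\le\ell^{-1/2}$ and $g_\pm(r)=0$ if
$|r-u_\pm|\ge2\ell^{-1/2}$. Define
\begin{equation*}
F(t,x,y,r):=-\frac{\beta\,\xi^*(t,y)}\Lambda\,
\big[\sigma_-\phi_-(x)g_-(r)-\sigma_+\phi_+(x)g_+(r)\big]\;.
\end{equation*}

Let $v=\bar u_\ell$ for $t\le-S$. On $[-S,0]$ let $v$ solve \eqref{eq}
with the flux $f(v)$ replaced by $f(v)+F(t,x,y,v)$. The function $F$ is
smooth and vanishes for $r$ near $0$ and $1$. Hence this problem has a
classical solution with values in $[0,1]$, see \cite{LSU}. Then $v$ is a
path, with the control given by $E^\perp=0$ and
$E^\parallel=F/(2\sigma(v))$, understood to be zero where $F=0$.

The functions $\phi_\pm$ have disjoint supports, and
$\sigma=\sigma_\pm+o(1)$ on the support of $g_\pm$. Therefore, by
\eqref{omega},
\begin{equation*}
\int_a^b\sigma(v)|E|^2\,dx\le\big(1+o(1)\big)
\frac{\beta^2(\xi^*)^2}{4\Lambda^2}
\int_a^b\big(\sigma_-\omega_-^2+\sigma_+\omega_+^2\big)\,dx
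=\big(1+o(1)\big)\frac{(\xi^*)^2}{4\Theta}\;.
\end{equation*}
So the cost of $E$ is at most $(1+o(1))\mc A(z)\le2\ell^{-50}$, and
\eqref{bad} holds.

It remains to check \eqref{match}. By construction,
\begin{equation*}
\xi=\frac{\xi^*}\Lambda\int_a^b\psi'\,
\big[\sigma_-\phi_-g_-(v)-\sigma_+\phi_+g_+(v)\big]\,dx\;.
\end{equation*}
If $\phi_\pm\ne0$ and $g_\pm(v)\ne1$ at some point, then
\eqref{nearwall} shows that $|v-\tilde v|\ge\ell^{-1/2}/2$ there. For
given $(t,y)$ the set of such $x$ has measure at most $4\ell\rho^2$.
Hence
\begin{equation*}
|\xi-\xi^*|\le C|\xi^*|\min\{1,\ell\rho^2\}\le C(\xi^*)^2+C\ell\rho^2\;.
\end{equation*}
By \eqref{bad} the left hand side of \eqref{match} is at most
$C\ell^{-4}\le\eta$. Lemma~\ref{t:track} now gives \eqref{shadow}.
\end{proof}

\section{Development by $\Gamma$-convergence}
\label{sec5}

We can now prove the main result. We then derive from it the
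$\Gamma$-limits at the different energy scales.

\begin{theorem}
\label{t:static}
Assume \eqref{hyp}. There are numbers $\delta_\ell\to0$ such that the
following holds for all large $\ell$, all $R>0$, and all
$\lambda\in(0,\ell^{-50}]$.
\begin{itemize}
\item[(i)] If $V(u)<\lambda$, there is a smooth function $z$ on $\bb T_R$
such that $W(z)<(1+\delta_\ell)\lambda$ and
$\|u-\bar u^{(z)}\|_1\le\delta_\ell$.
\item[(ii)] If $z\in H^1(\bb T_R)$ and $W(z)<\lambda$, there is a profile
$u$ such that $V(u)<(1+\delta_\ell)\lambda$ and
$\|u-\bar u^{(z)}\|_1\le\delta_\ell$.
\end{itemize}
\end{theorem}

\begin{proof}
For (i), apply item (i) of Theorem~\ref{t:dyn} to a path that ends at $u$
and has action less than $\lambda$. By Proposition~\ref{t:eff}, the final
value of the resulting element of $\mc Z$ has the required properties.

For (ii), let $z_0$ be a mollification of $z$ with
$\langle|z-z_0|\rangle\le1/\ell$. By convexity $W(z_0)\le W(z)$. By
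Proposition~\ref{t:eff} there is an element of $\mc Z$ that ends at $z_0$
and for which $\mc A<\lambda$. Apply to it item (ii) of
Theorem~\ref{t:dyn}, take $u=v(0)$, and use \eqref{iso}.
\end{proof}

To state the $\Gamma$-convergence we need a fixed space. Let $\mc X$ be
the set of functions $u:\bb R\times\bb T_1\to[0,1]$ such that $u-\bar u$
is integrable, endowed with the $L^1$ distance. After the change of
variable $y\mapsto y/R$ we regard the quasi-potential as a functional
$V_\ell$ on $\mc X$. It is infinite unless $u=u_-$ for $x<a$ and $u=u_+$
for $x>b$. We refer to \cite{Br} for the notions of $\Gamma$-convergence
and equi-coercivity.

\begin{corollary}
\label{t:gamma}
Let $R=R_\ell$ and $\lambda_\ell>0$ be such that, as $\ell\to\infty$,
\begin{equation*}
\ell^{50}\lambda_\ell\to0\;,\qquad
\kappa_\ell:=\frac1{\lambda_\ell R_\ell^2}\to\kappa\in[0,+\infty]\;,\qquad
\mu_\ell:=\frac{e^{-\ell}}{\lambda_\ell}\to\mu\in[0,+\infty)\;.
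\end{equation*}
Then $\lambda_\ell^{-1}V_\ell$ $\Gamma$-converges on $\mc X$ to
\begin{equation*}
\widehat V(u):=
\begin{cases}
\displaystyle\frac1\Theta\int_{\bb T_1}
\Big[\frac\kappa2|\nabla z|^2+\mu P(z)\Big]\,dy
&\textrm{if }u=\bar u^{(z)}\textrm{ for some }z\in L^1(\bb T_1)\;,\\
+\infty&\textrm{otherwise}\;.
\end{cases}
\end{equation*}
Here a term with zero coefficient is absent. For $\kappa=+\infty$ the
first term is $0$ if $z$ is constant and $+\infty$ otherwise. If
$\kappa>0$ and $\mu>0$, the family $\{\lambda_\ell^{-1}V_\ell\}$ is
equi-coercive.
\end{corollary}

\begin{remark}
{\rm The choice $\lambda_\ell=R_\ell^{-2}$, with
$\ell^{25}\ll R_\ell\ll e^{\ell/2}$, gives the pure Dirichlet energy and
identifies $1/\Theta$ as the stiffness of the front. The choice
$\lambda_\ell=e^{-\ell}$ gives $P(z)/\Theta$ on planar fronts if $d=1$ or
$R_\ell\ll e^{\ell/2}$, and it gives both terms if $R_\ell=e^{\ell/2}$.

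For the exclusion process with $u_\pm=(1\pm\alpha)/2$ on $(-L,L)$ we have
$\ell=\alpha L$, $\alpha_\pm=\beta=\alpha$, $A=\alpha^2$, and
$\Theta=(1-\alpha^2)/(4\alpha)$. Then $P(z)=2[\cosh(\alpha z)-1]$, and we
obtain \eqref{cosh} and \eqref{sinhG}.}
\end{remark}

\begin{proof}[Proof of Corollary \ref{t:gamma}]
In the rescaled variable,
\begin{equation}
\label{resc}
\lambda_\ell^{-1}W(z)=\frac1\Theta\int_{\bb T_1}
\Big[\frac{\kappa_\ell}2|\nabla z|^2+\mu_\ell P(z)\Big]\,dy\;.
\end{equation}
Suppose that $V_\ell(u_\ell)<M\lambda_\ell$ along a sequence
$\ell\to\infty$. By item (i) of Theorem~\ref{t:static} there are
functions $z_\ell$ such that $\|u_\ell-\bar u^{(z_\ell)}\|_1\to0$ and
$\limsup_\ell\lambda_\ell^{-1}W(z_\ell)\le M$. If $\kappa>0$ and $\mu>0$,
then $\{z_\ell\}$ is bounded in $H^1(\bb T_1)$, and this gives the
equi-coercivity. In general, if $u_\ell\to u$, then by \eqref{iso} the
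sequence $\{z_\ell\}$ converges in $L^1$ to some $z$, and
$u=\bar u^{(z)}$. Both integrals in \eqref{resc} are lower semicontinuous
in $L^1$, so $\widehat V(u)\le M$. This is the $\Gamma$-liminf
inequality.

Let now $z$ be smooth, and constant if $\kappa=+\infty$. Then
\eqref{resc} converges to $\widehat V(\bar u^{(z)})$. Item (ii) of
Theorem~\ref{t:static}, with $\lambda=W(z)+\lambda_\ell/\ell$, provides a
recovery sequence. The general case follows by mollification and a
diagonal argument, since mollification does not increase $\widehat V$.
\end{proof}

We finally consider shifts that may be comparable to the length of the
channel.

\begin{corollary}
\label{t:sharp}
Let $R=R_\ell$ be arbitrary, and let $z_\ell\in\bb R$ satisfy
$|z_\ell|\ge1$ and
\begin{equation*}
\min\big\{\alpha_-(z_\ell-a)\,,\,\alpha_+(b-z_\ell)\big\}\ge51\log\ell\;.
\end{equation*}
If $r_\ell\to0$ and $r_\ell\ge\delta_\ell$, with $\delta_\ell$ as in
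Theorem~\ref{t:static}, then
\begin{equation*}
\lim_{\ell\to\infty}\,
\frac{\inf\big\{V(u)\,:\,\|u-\bar u^{(z_\ell)}\|_1\le r_\ell\big\}}
{e^{-\ell}P(z_\ell)/\Theta}=1\;.
\end{equation*}
\end{corollary}

\begin{proof}
The denominator equals $W(z_\ell)$ and is at most $C\ell^{-51}$. The
upper bound therefore follows from item (ii) of Theorem~\ref{t:static}.

For the lower bound, let $\|u-\bar u^{(z_\ell)}\|_1\le r_\ell$ and
$V(u)<\lambda\le\ell^{-50}$. Let $z$ be given by item (i) of
Theorem~\ref{t:static}. By \eqref{iso},
$|\langle z\rangle-z_\ell|\le2r_\ell/\beta$. By Jensen's inequality,
\begin{equation*}
(1+\delta_\ell)\lambda>W(z)\ge e^{-\ell}P(\langle z\rangle)/\Theta\;.
\end{equation*}
Since $P'/P$ is bounded outside $[-1/2,1/2]$, the ratio
$P(\langle z\rangle)/P(z_\ell)$ tends to one, uniformly in $u$. Letting
$\lambda$ decrease to $V(u)$ we conclude.
\end{proof}

\end{document}
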